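# A short proof of the two-row Schur times Schubert rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tianyi Yu recently classified pairs of consecutive increasing chains in the $k$-Bruhat order. He deduced that the coefficients in the product of a Schubert polynomial and a two-row Schur polynomial are Kostka numbers. We give a short elementary proof of the full classification. It consists of a length estimate, a pigeonhole argument, Hall's marriage theorem, and the fact that a transposition changes the length of a permutation.

## 1. Introduction

### Definitions

Fix $1\le k<n$. All intervals are intervals of integers. Positions $i\le k$ of a permutation in $S_n$ are *left*, and positions $j>k$ are *right*. Write $\ell(u)$ for the number of inversions of $u$, and $ut_{ij}$ for $u$ with its entries in positions $i$ and $j$ exchanged. The only property of $\ell$ that we need is the standard one:

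$$\ell(ut_{ij})>\ell(u)\qquad\text{if } i<j \text{ and } u(i)<u(j). \tag{1}$$

A *step* goes from $u$ to $ut_{ij}$, where $i\le k<j$ and $\ell(ut_{ij})=\ell(u)+1$. Its *label* is the smaller exchanged value $u(i)$. A *chain* is a possibly empty sequence of consecutive steps. It is *increasing* if its labels strictly increase. Write $u\le_k w$ if there is a chain from $u$ to $w$, and $u\to w$ if there is an increasing one.

Write $u\preceq w$ if $u(i)\le w(i)$ for all $i\le k$ and $u(j)\ge w(j)$ for all $j>k$. Along a chain, left entries weakly increase and right entries weakly decrease. Hence $u\le_k w$ implies $u\preceq w$.

For $u\preceq w$, put
$$\rho=wu^{-1},\qquad L=L_{u,w}=\{u(j): j>k,\ u(j)=w(j)\}.$$
Call $a<b$ in $[n]$ *parallel* if $\rho((a,b])=[a,b)$, that is, if the injection $r\mapsto\rho(r)+1$ maps $(a,b]$ onto itself. For $a<b<c$, if two of $(a,b]$, $(b,c]$, $(a,c]$ have this property, then so does the third. Parallelism therefore partitions $[n]\setminus L$ into *classes*. Let $\mathcal P$ be the set of classes, and put
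$$d=|\mathcal P|-k,\qquad \alpha=(|C|-1:C\in\mathcal P).$$
Let $\Gamma$ be the poset that is the disjoint union, over the classes $C=\{c_0<\dots<c_m\}$, of the sets $\{\rho^{-1}(c_0),\dots,\rho^{-1}(c_{m-1})\}$, each totally ordered as listed. Finally, put
$$\mathcal C=\{v:u\to v\to w\},\qquad I(v)=\{r:vu^{-1}(r)=\rho(r)<r\},$$
$$F_{u,w}(x_1,x_2)=\sum_{v\in\mathcal C}x_1^{\ell(v)-\ell(u)}x_2^{\ell(w)-\ell(v)}.$$
This is the skew Schubert function of Bergeron and Sottile [BS] in two variables.

### The theorem

**Theorem 1** (Yu [Y], for $u\le_k w$). *Let $u\preceq w$.*

**(a)** *We have*
$$\ell(w)-\ell(u)\ \ge\ n-2k-|L|+|\mathcal P|, \tag{2}$$
*with equality if and only if $\mathcal C\neq\varnothing$.*

**(b)** *If equality holds, then $I$ is a bijection from $\mathcal C$ to the set of lower ideals of $\Gamma$, and every $v\in\mathcal C$ satisfies*
$$\ell(v)-\ell(u)=d+|I(v)|,\qquad \ell(w)-\ell(v)=d+|\alpha|-|I(v)|.$$
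*Consequently $F_{u,w}(x_1,x_2)=(x_1x_2)^d\,h_\alpha(x_1,x_2)$.*

**(c)** *If equality holds, the inverse of $I$ is Yu's algorithm $\mathrm{Chain}$, recalled in Section 6.*

Here $h_\alpha=\prod_i h_{\alpha_i}$ is a product of complete homogeneous symmetric polynomials. In Section 5 we deduce Yu's Kostka number formula and his double-weight product formula.

### Previous work

Let $c^w_{u,\lambda}$ be the coefficient of the Schubert polynomial $\mathfrak S_w$ in $\mathfrak S_u\cdot s_\lambda(z_1,\dots,z_k)$. Monk [M] computed it for $\lambda=(1)$, and Sottile [So] for rows and hooks. Mészáros, Panova and Postnikov [MPP] treated shapes $(\lambda_1,2,1,\dots,1)$ and proposed the two-row case. Tao and Zheng [TZ] gave bounds in that case, and Yu [Y] solved it.

To my knowledge, Yu's is the only previous proof of Theorem 1. It has four parts:

- Injectivity of $I$ comes from the reconstruction algorithm and noncrossing properties of chain graphs [Y, §§2, 4].
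- Inequality (2) comes from Hall's theorem [Y, §5].
- The necessity of equality, and the fact that $I(v)$ is an ideal, come from following the classes along a chain one step at a time. This uses positroid rank functions, Grassmann necklaces and total positivity [Y, §§3, 6, 7].
- Surjectivity comes from a symmetry theorem of Samuel [Sa] and Chou–Yu [CY] for double weights [Y, §8].

### What is new

The contribution of this paper is the proof. We study all permutations $v$ with $u\preceq v\preceq w$, and attach to each a set of *free values*.

1. A pigeonhole argument (Lemma 3) shows that a class contains at most one free value, and determines what happens on either side of it. This replaces all of the positroid theory and the step-by-step analysis.
2. One application of Hall's theorem (Lemma 4(a)) realizes every choice of one free value per class. This gives (2) and surjectivity together, with no symmetry theorem.
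3. Injectivity follows from (1) by exchanging two entries (Lemma 4(b)), with no algorithm.

The proof of (a) and (b) occupies Sections 2–4 and quotes only Hall's theorem. It needs only $u\preceq w$, which is weaker than $u\le_k w$. No result of [Y] is assumed.

Two ideas are taken from [Y, §5]. One is the numerical criterion in Lemma 2, for which we give a new, direct proof. The other is to construct an intermediate permutation by applying Hall's theorem to intervals, which Yu does for the set of class minima. Lemma 4(b) is an instance of the known fact that permutations with interval restrictions are connected by transpositions [DGH, DJM], and we include its short proof.

## 2. One chain

**Lemma 2.** *If $u\preceq w$, then $\ell(w)-\ell(u)\ge n-k-|L_{u,w}|$. Moreover, the following are equivalent:*

1. *$u\to w$;*
2. *some chain from $u$ to $w$ uses no right position twice;*
3. *$\ell(w)-\ell(u)=n-k-|L_{u,w}|$.*

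*Proof.* A step puts its label in a right position, and later steps of an increasing chain move only larger values. So condition 1 implies condition 2. Right entries only decrease, so the right positions used by a chain are exactly the $n-k-|L_{u,w}|$ right positions where $u$ and $w$ differ. So condition 2 implies condition 3.

We prove the inequality, and that equality implies $u\to w$, by induction on the number of positions where $u$ and $w$ differ. The case $u=w$ is trivial. Otherwise, let $a$ be the least value that has different positions in $u$ and $w$, say $u(i)=a=w(j)$. By minimality, $w(i)>a$ and $u(j)>a$. Hence $i\le k<j$.

Suppose $u(j)>w(i)$, and put $w'=wt_{ij}$. Then $w'(i)=u(i)$ and $w'(j)<u(j)$, so $u\preceq w'$ and $L_{u,w'}=L_{u,w}$. By (1), $\ell(w)>\ell(w')$. Induction applied to $(u,w')$ gives the inequality for $(u,w)$, and it is strict.

Suppose $u(j)\le w(i)$, and put $u'=ut_{ij}$. Then $u'(i)\le w(i)$ and $u'(j)=w(j)$, so $u'\preceq w$ and $L_{u',w}=L_{u,w}\sqcup\{a\}$. By (1), $\ell(u')\ge\ell(u)+1$. Induction applied to $(u',w)$ gives the inequality. If equality holds, then the move from $u$ to $u'$ is a step with label $a$, and $u'\to w$. The values $\le a$ have the same positions in $u'$ and $w$. Entries are monotone along a chain, so the increasing chain from $u'$ to $w$ never moves these values. Its labels therefore exceed $a$, and $u\to w$. ∎

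## 3. Free values

From now on fix $u\preceq w$. Call $v\in S_n$ *intermediate* if $u\preceq v\preceq w$. Equivalently, each $v(j)$ lies weakly between $u(j)$ and $w(j)$. Every element of $\mathcal C$ is intermediate.

For intermediate $v$, define the set of *free values*
$$T(v)=[n]\setminus(L_{u,v}\cup L_{v,w})=\{v(j):\ j\le k\ \text{ or }\ w(j)<v(j)<u(j)\}.$$
Since $L_{u,v}\cap L_{v,w}=L$, we have $|L_{u,v}|+|L_{v,w}|=n-|T(v)|+|L|$. Adding the inequalities of Lemma 2 for $(u,v)$ and $(v,w)$ gives

$$\ell(w)-\ell(u)\ \ge\ n-2k-|L|+|T(v)|,\quad\text{with equality if and only if } v\in\mathcal C. \tag{3}$$

So we want to know how large $T(v)$ can be.

**Lemma 3.** *If $v$ is intermediate and $a<b$ are parallel, then $a\in L_{v,w}$ or $b\in L_{u,v}$.*

*Proof.* The set $J=u^{-1}((a,b])=w^{-1}([a,b))$ has $b-a$ elements, and $v(J)\subseteq[a,b]$. The open interval $(a,b)$ has only $b-a-1$ elements, so $v(j)\in\{a,b\}$ for some $j\in J$.

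If $v(j)=a$, then $v(j)<u(j)$, so $j>k$ and $a\le w(j)\le v(j)=a$. Thus $a\in L_{v,w}$. If $v(j)=b$, then $v(j)>w(j)$, so $j>k$ and $b=v(j)\le u(j)\le b$. Thus $b\in L_{u,v}$. ∎

By Lemma 3, if $t$ is free, then the smaller members of its class lie in $L_{v,w}$ and the larger members lie in $L_{u,v}$. In particular,

$$\text{each class contains at most one element of } T(v). \tag{4}$$

A *transversal* is a set $T$ consisting of exactly one element from each class. Write $[n]\setminus L=T^-\sqcup T\sqcup T^+$, where $T^-$ and $T^+$ consist of the values that are respectively smaller and larger than the chosen element of their class. Let
$$\mathcal V_T=\{v\text{ intermediate}: T(v)=T\}.$$
The observation above, together with $L_{u,v}\cap L_{v,w}=L$, gives

$$L_{v,w}=L\sqcup T^-,\qquad L_{u,v}=L\sqcup T^+\qquad\text{for } v\in\mathcal V_T. \tag{5}$$

We use Hall's theorem [H]: finite sets $Q_1,\dots,Q_n$ have distinct representatives if $|\bigcup_{j\in J}Q_j|\ge|J|$ for all $J\subseteq[n]$.

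**Lemma 4.** *Let $T$ be a transversal.*

**(a)** *The set $\mathcal V_T$ is nonempty.*

**(b)** *If $|\mathcal V_T|>1$, then two elements of $\mathcal V_T$ differ by a transposition.*

*Proof.* For $j\le k$, let $Q_j=[u(j),w(j)]$. For $j>k$, let $Q_j$ be the interval $[w(j),u(j)]$ with any endpoint that lies in $T$ removed. A permutation $v$ satisfies $v(j)\in Q_j$ for all $j$ exactly when it is intermediate and $T\subseteq T(v)$. By (4),
$$\mathcal V_T=\{v\in S_n: v(j)\in Q_j\text{ for all }j\}.$$
Each $Q_j$ is a nonempty interval. Indeed, let $j>k$. If $u(j)=w(j)$, this value lies in $L$, so it is not in $T$. If $u(j)=w(j)+1$, the two values are parallel, so they are not both in $T$. Otherwise $[w(j),u(j)]$ has an interior point.

(a) Suppose Hall's condition fails for some subfamily, and split the union of that subfamily into maximal intervals. One of these, say $(a,b)$, contains more of the sets $Q_j$ than it has elements. So $J=\{j:Q_j\subseteq(a,b)\}$ has at least $b-a$ elements.

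Every $j\in J$ satisfies $u(j)\in(a,b]$ and $w(j)\in[a,b)$. This is clear if no endpoint was removed in forming $Q_j$, and otherwise $a\le w(j)<u(j)\le b$. By counting, $u(J)=(a,b]$ and $w(J)=[a,b)$. Thus $a$ and $b$ lie in $[n]$ and are parallel.

Now $a=w(j)$ for some $j\in J$, and $a\notin Q_j$. So $a$ is a removed endpoint, and $a\in T$. Likewise $b\in T$. This is impossible, because $T$ is a transversal.

(b) Let $v\ne v'$ lie in $\mathcal V_T$. Let $c$ be the least value that has different positions in them, say $v(i)=c=v'(j)$. Then $v(j)>c$ and $v'(i)>c$. By symmetry, assume $v(j)\le v'(i)$. Then $v(j)\in[v(i),v'(i)]\subseteq Q_i$ and $v(i)=v'(j)\in Q_j$. Hence $vt_{ij}\in\mathcal V_T$. ∎

## 4. Proof of Theorem 1(a) and (b)

By (4) and Lemma 4(a), the maximum of $|T(v)|$ over intermediate $v$ is $|\mathcal P|$. Part (a) now follows from (3).

Assume equality in (2). By (3) and (4), $\mathcal C$ is the disjoint union of the sets $\mathcal V_T$ over all transversals $T$. Since $n-|L|=|T^-|+|\mathcal P|+|T^+|$, Lemma 2 and (5) give

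$$\ell(v)-\ell(u)=d+|T^-|,\qquad \ell(w)-\ell(v)=d+|T^+|\qquad\text{for }v\in\mathcal V_T. \tag{6}$$

Thus all elements of $\mathcal V_T$ have the same length. By (1), no two of them differ by a transposition, so $|\mathcal V_T|=1$ by Lemma 4. We have proved that

$$v\mapsto T(v)\ \text{ is a bijection from }\mathcal C\text{ to the set of transversals.} \tag{7}$$

For $v\in\mathcal V_T$, equation (5) gives
$$I(v)=\rho^{-1}(L_{v,w}\setminus L)=\rho^{-1}(T^-).$$
By the definition of $\Gamma$, the map $T\mapsto\rho^{-1}(T^-)$ is a bijection from transversals to lower ideals. Hence $I$ is a bijection from $\mathcal C$ to the lower ideals. The length formulas are (6), since $|T^-|=|I(v)|$ and $|T^-|+|T^+|=|\alpha|$. Summing over transversals gives
$$F_{u,w}(x_1,x_2)=(x_1x_2)^d\prod_{C\in\mathcal P}\ \sum_{s=0}^{|C|-1}x_1^s\,x_2^{|C|-1-s}=(x_1x_2)^d\,h_\alpha(x_1,x_2).\qquad∎$$

**Example.** As in [Y], take $k=2$, $u=31|6542$ and $w=64|5231$, of lengths $8$ and $13$. Then $L=\varnothing$, the classes are $\{1,2\},\{3,4\},\{5,6\}$, and $d=1$. Equality holds in (2). For $T=\{2,3,6\}$, the intervals $Q_1,\dots,Q_6$ are
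$$[3,6],\quad[1,4],\quad\{5\},\quad[3,5],\quad\{4\},\quad\{1\}.$$
They force $v=62|5341$. Here $T^-=\{1,5\}$, $T^+=\{4\}$ and $\ell(v)=11$, as (6) predicts.

## 5. The coefficient and double-weight formulas

Let $K_{\mu,\alpha}$ be the Kostka number, taken to be zero if $\mu$ has a negative part or $|\mu|\ne|\alpha|$. Put
$$F'_{u,w}=\sum_{v\in\mathcal C}\ \prod_{c\in L_{u,v}}(x_1-y_c)\prod_{c\in L_{v,w}}(x_2-y_c).$$

**Corollary 5** (Yu [Y]). *Let $u\preceq w$ and $\lambda=(\lambda_1,\lambda_2)$. If (2) is strict, then $c^w_{u,\lambda}=0$ and $F'_{u,w}=0$. Otherwise*
$$c^w_{u,\lambda}=K_{(\lambda_1-d,\lambda_2-d),\alpha},$$
$$F'_{u,w}=\prod_{c\in L}(x_1-y_c)(x_2-y_c)\prod_{C\in\mathcal P}\frac{\prod_{c\in C}(x_1-y_c)-\prod_{c\in C}(x_2-y_c)}{x_1-x_2}.$$

*Proof.* Sottile's Pieri rule [So, Theorem 1] states that, in the cohomology ring of the variety of complete flags in $\mathbb C^n$,
$$\mathfrak S_u\cdot h_r(z_1,\dots,z_k)=\sum_v\mathfrak S_v.$$
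The sum is over those $v\in S_n$ that can be reached from $u$ by a chain of $r$ steps using no right position twice. By Lemma 2, these are the $v$ with $u\to v$ and $\ell(v)-\ell(u)=r$.

Apply this rule twice, and use the Jacobi–Trudi identity $s_\lambda=h_{\lambda_1}h_{\lambda_2}-h_{\lambda_1+1}h_{\lambda_2-1}$. We find that $c^w_{u,\lambda}$ is the coefficient of $x_1^{\lambda_1+1}x_2^{\lambda_2}$ in $(x_1-x_2)F_{u,w}$.

If (2) is strict, then $\mathcal C=\varnothing$ and everything vanishes. Otherwise,
$$(x_1-x_2)F_{u,w}=(x_1x_2)^d\sum_{\mu_1\ge\mu_2\ge0}K_{\mu,\alpha}\left(x_1^{\mu_1+1}x_2^{\mu_2}-x_1^{\mu_2}x_2^{\mu_1+1}\right),$$
by Theorem 1(b) and $h_\alpha=\sum_\mu K_{\mu,\alpha}s_\mu$. This gives the first formula.

By (5) and (7),
$$F'_{u,w}=\prod_{c\in L}(x_1-y_c)(x_2-y_c)\prod_{C\in\mathcal P}\ \sum_{t\in C}\ \prod_{c\in C,\,c<t}(x_2-y_c)\prod_{c\in C,\,c>t}(x_1-y_c).$$
Each inner sum telescopes when its $t$-th term is multiplied by $x_1-x_2=(x_1-y_t)-(x_2-y_t)$. This gives the second formula. ∎

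In particular, the symmetry of $F'_{u,w}$ in $x_1,x_2$, which is an input in [Y], is here a consequence.

## 6. Proof of Theorem 1(c)

Nothing above depends on this section. It only identifies $I^{-1}$ with Yu's algorithm. Assume equality in (2).

An *ordered path* is a path whose vertices increase from its *head* to its *tail*. A single vertex is allowed. For $u\to v$, the *chain graph* $G(u,v)$ has vertex set $[n]\setminus L_{u,v}$ and an edge $(v(j),u(j))$ whenever $v(j)<u(j)$.

Each vertex has at most one smaller and at most one larger neighbor, so the components are ordered paths. The heads form the set $u([k])$ and the tails form $v([k])$. An increasing chain uses no right position twice, so the edges are exactly the pairs of values exchanged in its steps. Hence, for each $i\le k$, the successive entries in position $i$ form one component, with head $u(i)$ and tail $v(i)$. In particular, $u$ and $G(u,v)$ determine $v$.

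**The algorithm $\mathrm{Chain}$** [Y, §4]. The input is a set $S\subseteq\{r:\rho(r)<r\}$. Start with empty graphs $A$ and $B$. For $r=1,\dots,n$, put $q=\rho(r)$ and apply the first rule whose condition holds. Adding an edge also adds its endpoints.

1. If $r\in u([k])$, add the isolated vertex $r$ to both graphs.
2. If $q=r$, do nothing.
3. If $r\in S$, require that $q$ is a tail of $A$ and an isolated vertex of $B$. Add $(q,r)$ to $A$, and replace $q$ by $r$ in $B$.
4. Call a tail $t$ of $A$ *eligible* if $q<t<r\le\rho(h)$, where $h$ is the head of its path. If there is an eligible tail, let $t$ be the least one, and require that $q$ is a tail of $B$. Add $(t,r)$ to $A$. Add $(q,t)$ and the isolated vertex $r$ to $B$.
5. Otherwise, require that $q$ is a tail of $B$, and add $(q,r)$ to $B$.

The components of both graphs are required to remain ordered paths. Part (c) asserts that, for $v\in\mathcal C$ and $S=I(v)$, all requirements hold and the output is $(G(u,v),G(v,w))$.

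*Proof.* Let $J_r=\{j>k:u(j)\le r\}$. Define $A_r$ by starting with the vertex set $[r]$ and, for each $j\in J_r$, joining $v(j)$ to $u(j)$ if they differ and deleting this vertex if they are equal. Define $B_r$ in the same way from the pairs $w(j),v(j)$ with $j\in J_r$. Since $u,v,w$ are injective, both graphs are disjoint unions of ordered paths, and

$$\operatorname{Tails}(A_r)=\operatorname{Heads}(B_r)=[r]\setminus v(J_r),\qquad \operatorname{Tails}(B_r)=[r]\setminus w(J_r). \tag{8}$$

Also, $A_r$ is the restriction of $G(u,v)$ to $[r]$, and $B_n=G(v,w)$. So it suffices to show that stage $r$ turns $(A_{r-1},B_{r-1})$ into $(A_r,B_r)$.

This is clear if rule 1 or 2 applies. Otherwise put $j=u^{-1}(r)>k$ and $p=v(j)$. Then $q=w(j)<r$ and $q\le p\le r$. By (8), $q$ is a tail of $B_{r-1}$. If $p<r$, then (8) also shows that $p$ is a tail of $A_{r-1}$ and a head of $B_{r-1}$. The desired change is therefore made, with all requirements satisfied,

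- by rule 3 if $p=q$;
- by rule 4 with $t=p$ if $q<p<r$;
- by rule 5 if $p=r$.

We have $r\in S$ exactly when $p=q$. The next two claims show that the algorithm also chooses correctly in the other two cases.

*If $q<p<r$, then $p$ is eligible.* The edge $(p,r)$ lies on the path of $G(u,v)$ from $h=u(i)$ to $v(i)$, for some $i\le k$. So $r\le v(i)\le w(i)=\rho(h)$.

*No $t<p$ is eligible.* Suppose $t<p$ is eligible, with head $h$, and put $i=v^{-1}(t)\ne j$. If $i\le k$, then $h=u(i)$, so
$$u(i)\le t<p\le r\le w(i).$$
If $i>k$, then $i\notin J_{r-1}$ by (8). Since $i\ne j$, we get
$$w(i)\le t<p\le r<u(i).$$
In both cases we also have $w(j)<t<u(j)$. Hence $vt_{ij}$ is intermediate, and both exchanged values $t$ and $p$ are free in it. So $T(vt_{ij})\supseteq T(v)$, and (4) gives $vt_{ij}\in\mathcal V_{T(v)}$. This contradicts $|\mathcal V_{T(v)}|=1$, proved in Section 4. ∎
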